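\documentclass[a4paper]{amsart}

\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\allowdisplaybreaks

\begin{document}

\title[Null controllability with arbitrary inverse square singularities]{Null controllability for parabolic equations\\ with arbitrary inverse square singularities}
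\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study heat operators on a bounded domain whose potential and drift may diverge like $d^{-2}$ and $d^{-1}$, where $d$ is the distance to the boundary.
Earlier control results at this critical scale concern exact multiples of an inverse square, on regular domains, with Dirichlet conditions.
We show that none of this structure is needed.
Null controllability holds in any time, from any interior open set, (i) for all measurable, complex, time-dependent coefficients of critical size, (ii) under every boundary condition for which the problem is variationally well-posed in $H^1$, and (iii) on every domain with interior cones of opening $112^\circ$, in particular on every $C^1$-domain.
It also holds from any $C^1$-piece of the boundary, with trajectories of polynomial growth at that piece.
On the other hand, the geometry cannot be ignored.
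For self-adjoint operators on polygons, the threshold is the right angle: null controllability always holds if all angles exceed $90^\circ$, while on every polygon with an acute angle it fails, in all times, for some operator in our class.

\smallskip

\noindent \textbf{Keywords.} Null control, parabolic equations, singular potentials, Carleman estimates, propagation of smallness.
\end{abstract}

\maketitle

\section{Introduction} \label{S.intro}

The following hypotheses are in force in the whole paper:

\begin{assumption} \label{ass.domain}
The set $\Omega \subseteq \R^n$ is a bounded domain with boundary $\Gamma$.
We write $d$ for the distance to $\Gamma$, and $\Omega_\ep := \{ x \in \Omega \mid d(x) > \ep \}$.
The coefficients $Y$ and $W$ are measurable on $(0,\infty) \times \Omega$, take values in $\C^n$ and $\C$, and satisfy, for some $M > 0$,
\begin{equation}
\label{eq.size} d \, |Y| + d^2 \, |W| \leq M .
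\end{equation}
\end{assumption}

We ask whether every solution of
\begin{equation}
\label{eq.0} \partial_t v - \Delta v - \nabla \cdot ( Y v ) - W v = \one_\omega f
\end{equation}
can be brought to rest at a given time $T > 0$, either by a force $f$ on an open set $\omega \subseteq \Omega$ or by acting on a small part of $\Gamma$.

The model case is $W = \sigma d^{-2}$, with $\sigma$ constant.
For this potential, interior null controllability is due to Biccari and Zuazua \cite{BZ}.
Enciso, Shao, and Vergara \cite{ESV} obtained null controllability from the whole of a convex boundary, and Shao and Vergara \cite{SV} obtained approximate controllability from any open part of a $C^2$-boundary.
A potential of this size is as strong as the Laplacian.
These works therefore place it in the principal part of a Carleman estimate, differentiate it, and use its exact form to give signs to the resulting terms.
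Such arguments do not reach even $W = \sigma(t,x) \, d^{-2}$, with $\sigma$ small and measurable.

Our aim is to decide whether singularities of the size \eqref{eq.size} can ever obstruct the control of a well-posed problem.
We prove that they cannot on $C^1$-domains, nor on many rougher ones, but that they can as soon as $\Gamma$ has an acute corner.

\subsection{Boundary conditions and geometry}

Under \eqref{eq.size} alone, solutions need not have asymptotic expansions at $\Gamma$.
We thus impose boundary conditions through forms.

\begin{definition} \label{def.real}
A \emph{realization} of \eqref{eq.0} consists of a Hilbert space $\mc{V} \supseteq C^\infty_0(\Omega)$, continuously embedded in $L^2(\Omega)$ and in $H^1_{\mathrm{loc}}(\Omega)$, and of sesquilinear forms $\mc{B}_t$ on $\mc{V}$, measurable in $t$, such that:
\begin{itemize}
\item There are $c, C > 0$ such that, for all $t$ and all $v, \phi \in \mc{V}$,
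\begin{equation}
\label{eq.garding} | \mc{B}_t (v,\phi) | \leq C \| v \|_{\mc{V}} \| \phi \|_{\mc{V}} , \qquad \re \mc{B}_t (v,v) \geq c \| v \|_{\mc{V}}^2 - C \| v \|_{L^2(\Omega)}^2 .
\end{equation}
\item If at least one of $v, \phi \in \mc{V}$ lies in $C^\infty_0(\Omega)$, then
\begin{equation}
\label{eq.form} \mc{B}_t (v,\phi) = \int_\Omega [ ( \nabla v + Y v ) \cdot \nabla \bar\phi - W v \bar\phi ] .
\end{equation}
\end{itemize}
The realization has \emph{order} $s \in (0,1]$ if, for all small $\ep > 0$ and all $v \in \mc{V}$,
\begin{equation}
\label{eq.layer} \| v \|_{L^2(\Omega)} \leq C \ep^s \| v \|_{\mc{V}} + C \| v \|_{L^2(\Omega_\ep)} .
\end{equation}
\end{definition}

Here, \eqref{eq.garding} is the usual condition for variational well-posedness, while \eqref{eq.layer} says that concentration near $\Gamma$ costs energy.
Our only hypothesis on $\Omega$ will be a quantitative John condition:

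\begin{definition} \label{def.aperture}
We say $\Omega$ has \emph{aperture} $a \in (0,1]$ if there is $r_* \in (0,1]$ such that each $x \in \Omega$ is the starting point of a $1$-Lipschitz path $\mf{c}_x : [0,r_*] \to \Omega$ with
\[
d ( \mf{c}_x (r) ) \geq a r , \qquad 0 \leq r \leq r_* .
\]
\end{definition}

This holds if each $x$ is the vertex of a cone in $\Omega$ of fixed height and of opening $2 \arcsin a$.
Thus, $C^1$-domains have every aperture $a < 1$.
Nothing is required of the exterior of $\Omega$, so $\Gamma$ may contain points, curves, or cracks.
If $\Omega$ has some aperture, then every realization with $\mc{V} \subseteq H^1(\Omega)$ has order $1$; see Proposition \ref{P.order}.

\subsection{Main results}

Our first theorem concerns interior controls.

\begin{theorem} \label{T.interior}
Let $\Omega$ have aperture $a$, and fix a realization of order $s$.
Suppose
\begin{equation}
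\label{eq.beta} 1 < \beta < 2s , \qquad a > \beta^{-1} e^{1 - 1/\beta} , \qquad p := \frac{\beta}{2s - \beta} .
\end{equation}
Then, for each nonempty open $\omega \subseteq \Omega$, there is $C > 0$ with the following property.
For all $0 < T \leq 1$ and $v_0 \in L^2(\Omega)$, there is a control $f$ such that the solution of \eqref{eq.0} with $v(0) = v_0$ satisfies $v(T) = 0$, and
\[
\| f \|_{L^2((0,T) \times \omega)} \leq e^{C T^{-p}} \| v_0 \|_{L^2(\Omega)} .
\]
\end{theorem}

Letting $\beta \nearrow 2$ or $\beta \searrow 1$, and noting that $2 \arcsin ( \sqrt{e}/2 ) < 112^\circ$, we obtain:

\begin{corollary} \label{C.main}
If $\Omega$ has aperture $a > \sqrt{e}/2$, then every realization with $\mc{V} \subseteq H^1(\Omega)$ is null controllable in any time, from any nonempty open set.
If $\Omega$ is a $C^1$-domain, then every $p > 1$ is admissible, and null controllability extends to all realizations of order $s > \frac{1}{2}$.
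\end{corollary}

The condition $s > \frac{1}{2}$ is sharp; see Remark \ref{R.half}.
Next, we turn to the boundary.
To act on $\Sigma \subseteq \Gamma$ means to drop the boundary condition there.

\begin{theorem} \label{T.boundary}
Assume the hypotheses of Theorem \ref{T.interior}.
Let $\Sigma \subseteq \Gamma$ be closed and contain a nonempty open piece of $\Gamma$ near which $\Omega$ is the region above a $C^1$-graph.
Let $d_\Sigma$ be the distance to $\Sigma$.
Then, there are $N, C > 0$ such that, for all $0 < T \leq 1$ and $v_0 \in L^2(\Omega)$, there is a function $v$ with
\[
\| d_\Sigma^N v \|_{L^2((0,T) \times \Omega)} \leq e^{C T^{-p}} \| v_0 \|_{L^2(\Omega)}
\]
that solves \eqref{eq.0} with $f = 0$, obeys the boundary condition on $\Gamma \setminus \Sigma$, and satisfies $v(0) = v_0$ and $v(T) = 0$, in the sense of Definition \ref{def.transposition}.
\end{theorem}

The Dirichlet heat equation is null controllable on every polygon \cite{AEWZ}, so one might suspect that the aperture condition only reflects our method.
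This is not the case.

\begin{theorem} \label{T.polygon}
Let $\Omega \subseteq \R^2$ be bounded by a simple polygon.
\begin{itemize}
\item[(a)] Suppose all interior angles exceed $\frac{\pi}{2}$.
Then, every time-independent Hermitian realization with $\mc{V} \subseteq H^1(\Omega)$ is null controllable in any time, from any nonempty open set.
\item[(b)] Suppose the angle at some vertex $x_0$ is less than $\frac{\pi}{2}$.
Then, there are $A \in C^\infty(\Omega;\R^2)$ and $Q \in C^\infty(\Omega;\R)$, with
\[
Q \geq 0 , \qquad d \, |A| + d^2 \, | \nabla A | + d^2 \, Q \in L^\infty(\Omega) ,
\]
such that the Dirichlet problem for $\partial_t v - ( \nabla - i A )^2 v + Q v = \one_\omega f$ is not null controllable for any $T > 0$ and any open $\omega$ with $x_0 \notin \bar\omega$.
This problem is a time-independent Hermitian realization, with $\mc{V} = H^1_0(\Omega)$.
\end{itemize}
\end{theorem}

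\begin{remark}
Theorem \ref{T.boundary} applies to the operators of \cite{ESV, SV}, for all $\sigma < \frac{1}{4}$, without convexity, and with $\Sigma$ arbitrarily small.
However, it only bounds the growth of $v$ at $\Sigma$.
We do not show that $v$ has a weighted Dirichlet trace in $L^2$, as the solutions in those papers do.
We also leave open the endpoint $p = 1$, the case of right angles, the optimal aperture in Theorem \ref{T.interior}, and whether one can take $A = 0$ in Theorem \ref{T.polygon}(b).
\end{remark}

\subsection{Ideas of the proof}

No Carleman estimate is ever applied up to the uncontrolled boundary.
On a ball of radius comparable to $d$, the coefficients become bounded after rescaling, and a classical three-ball inequality holds.
The size $M$ affects how large the Carleman parameter must be, but not the exponent in this inequality, which can be taken as close as we like to Hadamard's.
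Iterating along the paths $\mf{c}_x$, we reach $\Omega_\ep$ from $\omega$ at a cost of about $\exp ( \ep^{-\beta} )$, where \emph{$\beta$ depends only on the aperture}.
In the remaining layer, we use only the energy inequality.
By \eqref{eq.layer}, a solution concentrated in that layer decays at the rate $\ep^{-2s}$, which beats the cost when $\beta < 2s$.

The propagation step gains only a power of $\ep$ at the edge of the layer, so the two steps must be joined without any exponential loss.
For this, we build the decay into a weight $e^{h(t)}$ that is the same in every ball.
Being constant in space, this weight is compatible with any boundary condition.

For Theorem \ref{T.polygon}(b), we start from $\exp ( - z^\beta - z^{-\beta} )$, which decays at both ends of an acute sector for some $\beta > 2$.
We modify it in a thin layer along the sides, so that it vanishes there.
For a self-adjoint operator, the current of an eigenfunction is divergence-free, and the magnetic potential serves to carry this current back along the layer.

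\subsection{Previous results}

For bounded coefficients, null controllability goes back to \cite{FI, LR}.
Potentials in Lebesgue spaces are treated in the recent work \cite{LBT}; note that $d^{-2}$ is not even integrable.
For the potential $\sigma |x - x_0|^{-2}$, see \cite{Ervedoza, VZ} when $x_0$ is an interior point, \cite{Cazacu} when it is a boundary point, and \cite{Biccari} for control at the singularity in one dimension.
For $\sigma d^{-2}$, the range is $\sigma \leq \frac{1}{4}$ in \cite{BZ}, $-\frac{3}{4} < \sigma < 0$ in \cite{ESV}, and $-\frac{3}{4} < \sigma < \frac{1}{4}$ in \cite{SV}.
The last two papers also allow regular drifts and additional potentials of size $d^{-1}$.
Even without singular coefficients, a new boundary condition has usually called for a new Carleman estimate; see \cite{CR} for the Zaremba problem.

The work closest to ours in method is that of Liu and Wu \cite{LW}.
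They prove spectral inequalities for self-adjoint operators that degenerate at the boundary and have bounded potentials.
They also combine an inequality like \eqref{eq.layer} with a Carleman estimate that stops short of $\Gamma$.

Several of our tools are known.
Chains of three-ball inequalities are standard in the stability theory of Cauchy problems \cite{ARRV}.
The iteration in time is Miller's form \cite{Miller} of the Lebeau--Robbiano argument.
Large powers of $d$ were used as Carleman weights by Mazzeo \cite{Mazzeo}.
Reading off coefficients from a prescribed fast-decaying solution is the method of Meshkov \cite{Meshkov}.
Finally, opening angles play a similar role for backward uniqueness in cones; see Li and \v{S}ver\'ak \cite{LS}, who also record Escauriaza's example, based on $\exp(-z^\beta)$, for angles below $\frac{\pi}{2}$.

\subsection{Outline of the paper}

Section \ref{S.wp} sets up the control and observation problems and gives examples.
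Section \ref{S.carleman} contains the Carleman estimates, and Section \ref{S.uc} propagates smallness to the boundary layer.
Theorems \ref{T.interior} and \ref{T.boundary} are proved in Section \ref{S.control}, and Theorem \ref{T.polygon} in Section \ref{S.corners}.

\section{Well-Posedness} \label{S.wp}

We write $( \cdot , \cdot )$ and $\| \cdot \|_2$ for the inner product and norm of $L^2(\Omega)$.
Multiplying solutions by $e^{-Ct}$ changes $W$ by a constant, so we may and will assume
\begin{equation}
\label{eq.coercive} \re \mc{B}_t (v,v) \geq c \| v \|_{\mc{V}}^2 .
\end{equation}

\subsection{The dual problems}

We reverse time in the adjoint problem.

\begin{problem}[C]
Given $v_0 \in L^2(\Omega)$ and $f \in L^2((0,T) \times \omega)$, find $v$ with $v(0) = v_0$ and
\[
\partial_t ( v, \phi ) + \mc{B}_t ( v, \phi ) = ( \one_\omega f, \phi ) , \qquad \phi \in \mc{V} .
\]
\end{problem}

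\begin{problem}[O]
Given $u_0 \in L^2(\Omega)$ and $G \in L^2((0,T) \times \Omega)$, find $u$ with $u(0) = u_0$ and
\[
\partial_t ( u, \phi ) + \overline{ \mc{B}_{T-t} ( \phi, u ) } = ( G, \phi ) , \qquad \phi \in \mc{V} .
\]
\end{problem}

By Lions' theorem \cite[Chapter 3]{LM}, each problem has a unique solution in the space $L^2((0,T);\mc{V}) \cap H^1((0,T);\mc{V}')$, which embeds in $C^0([0,T];L^2(\Omega))$.
Moreover,
\begin{gather}
\label{eq.energy} \| u(t') \|_2 \leq \| u(t) \|_2 + \int_t^{t'} \| G \|_2 , \qquad t \leq t' , \\
\label{eq.duality} ( v(T), u_0 ) - ( v_0, u(T) ) = \int_0^T [ ( \one_\omega f(t), u(T-t) ) - ( v(t), G(T-t) ) ] \, dt .
\end{gather}
By \eqref{eq.form}, we have $\partial_t u - \Delta u + \bar{Y} \cdot \nabla u - \bar{W} u = G$ in distributions, with the coefficients evaluated at $T - t$.
Hence, $\partial_t u$ and $\nabla^2 u$ are locally square integrable in $(0,T) \times \Omega$, and
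\begin{equation}
\label{eq.ineq} | \partial_t u - \Delta u | \leq M ( d^{-1} | \nabla u | + d^{-2} |u| ) + |G| .
\end{equation}
Boundary controls are defined by transposition, using \eqref{eq.duality}.
A function \emph{vanishes near $\Sigma$} if, for some $\delta > 0$, it vanishes on $\{ d_\Sigma < \delta \}$ at all times.

\begin{definition} \label{def.transposition}
Let $d_\Sigma^N v \in L^2((0,T) \times \Omega)$.
We say that $v$ \emph{steers $v_0$ to zero from $\Sigma$} if, for every solution $u$ of Problem (O) that vanishes near $\Sigma$,
\begin{equation}
\label{eq.transposition} \int_0^T ( v(t), G(T-t) ) \, dt = ( v_0, u(T) ) .
\end{equation}
\end{definition}

The integral converges, since $G$ also vanishes near $\Sigma$.
Taking $u \in C^\infty_0([0,T] \times \Omega)$ shows that $v$ solves \eqref{eq.0} with $f = 0$, $v(0) = v_0$, and $v(T) = 0$.
The other choices of $u$ encode the boundary condition away from $\Sigma$.

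\subsection{Examples}

We first check \eqref{eq.layer} in the main cases.

\begin{proposition} \label{P.order}
If $\Omega$ has aperture $a > 0$ and $\mc{V} \subseteq H^1(\Omega)$, then the realization has order $1$.
If $\| d^{-s} v \|_2 \lesssim \| v \|_{\mc{V}}$ on $\mc{V}$, then it has order $s$.
\end{proposition}

\begin{proof}
The second claim is immediate.
For the first, note that the inclusion is continuous, by the closed graph theorem.
Let $x$ be a Lebesgue point of $v$, and set
\[
\rho_j := 4 a^{-1} \ep ( 1 - \tfrac{a}{4} )^j , \qquad B_j := B ( \mf{c}_x(\rho_j), \tfrac{1}{2} a \rho_j ) .
\]
Then, $B_0 \subseteq \Omega_\ep$, and $B_j \cup B_{j+1} \subseteq B ( \mf{c}_x(\rho_j), a \rho_j ) \subseteq \Omega \cap B(x,2\rho_j)$.
The averages of $v$ over $B_j$ tend to $v(x)$, so the Poincar\'e inequality on balls gives
\[
| v(x) | \lesssim \rho_0^{-n} \int_{\Omega_\ep \cap B(x,2\rho_0)} |v| + \sum_{j \geq 0} \rho_j^{1-n} \int_{\Omega \cap B(x,2\rho_j)} | \nabla v | .
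\]
Since $\sum_j \rho_j \lesssim \ep$, Young's convolution inequality yields \eqref{eq.layer} with $s = 1$.
\end{proof}

Theorems \ref{T.interior} and \ref{T.boundary} therefore cover the following settings.

\begin{itemize}
\item \emph{Rough strengths.}
Let $\Omega$ be $C^2$, so that $\frac{1}{4} \| d^{-1} v \|_2^2 \leq \| \nabla v \|_2^2 + C \| v \|_2^2$ on $H^1_0(\Omega)$ by \cite{BM}.
One can take $\mc{V} = H^1_0(\Omega)$, $Y$ bounded, and $W = \sigma(t,x) \, d^{-2} + O(d^{-1})$, for any complex $\sigma \in L^\infty$ with $\sup \re \sigma < \frac{1}{4}$.
Any drift of size $d^{-1}$ that preserves \eqref{eq.garding} may be added.

\item \emph{The Hardy endpoint.}
Let $\Omega$ be $C^2$, $Y = 0$, and $W = \sigma(x) \, d^{-2}$, with $\sigma \leq \frac{1}{4}$ real and bounded.
For $s < 1$ and $v \in C^\infty_0(\Omega)$, one has
\[
\| d^{1-s} \nabla v \|_2^2 + \| d^{-s} v \|_2^2 \lesssim \| \nabla v \|_2^2 - \tfrac{1}{4} \| d^{-1} v \|_2^2 + C \| v \|_2^2 ;
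\]
see \cite{BM} and \cite[Section 2]{BZ}.
Thus, the Friedrichs extension is a realization of every order $s < 1$.

\item \emph{Other boundary conditions.}
On a $C^1$-domain, $\mc{V}$ can be any closed space between $H^1_0(\Omega)$ and $H^1(\Omega)$, and $\mc{B}_t$ can contain any boundary terms consistent with \eqref{eq.garding}.
This includes mixed, Robin, and nonlocal conditions.

\item \emph{Interior singularities.}
Let $\Omega'$ be a $C^1$-domain, and let $K$ be any closed subset of a compact $C^1$-submanifold of $\Omega'$ of positive codimension.
If $\Omega := \Omega' \setminus K$ is connected, then it has every aperture $a < 1$, because $K$ lies locally in graphs of small slope.
The coefficients may then also be critically singular on $K$.
\end{itemize}

\begin{remark} \label{R.half}
Corollary \ref{C.main} fails for $s = \frac{1}{2}$.
On the unit disk, let $\mc{V}$ consist of the sums $v = v_1 + v_2$, where $v_1 \in H^1_0$ and $v_2$ is the Poisson integral of a function in $L^2(\Gamma)$.
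The form $\| \nabla v_1 \|_2^2 + \| v_2 \|_{L^2(\Gamma)}^2$ is a rotation-invariant realization of the heat equation, of order $\frac{1}{2}$ and with compact resolvent.
Testing it on $z^j$ shows that it has an eigenfunction $J_j ( \sqrt{\lambda_j} \, r ) e^{ij\vartheta}$ with $\lambda_j \leq 2j + 2$.
By the power series of $J_j$, its modulus is comparable to a multiple of $r^j$, uniformly in $j$.
Hence, observability from $B(0,r_0)$ fails when $2T < \log ( 1 / r_0 )$.
\end{remark}

\section{The Local Carleman Estimates} \label{S.carleman}

In this section and the next, we fix $\mu \geq 0$ and a real $b \in C^1(\R)$, and we set
\begin{equation}
\label{eq.b} P_b := \partial_t - \Delta - b(t) , \qquad \text{where } |b| \leq \mu , \quad |b'| \leq \mu^{3/2} .
\end{equation}
No constant will depend on $b$ or $\mu$.
Functions $w(t,x)$ are defined for all $t \in \R$ and take values in $\C$ or in $\ell^2$.
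We abbreviate
\[
\| w \|_E := \| w \|_{L^2(\R \times E)} ,
\]
and we omit $E$ if it is the whole spatial domain.
We call $w$ \emph{regular} on an open set if $w$, $\partial_t w$, $\nabla w$, $\nabla^2 w$ lie in $L^2(\R \times E)$ for every compact subset $E$.
For such $w$ and a real compactly supported Lipschitz function $\zeta(x)$, pairing $P_b w$ with $\zeta^2 w$ gives
\begin{equation}
\label{eq.cacc} \| \zeta \nabla w \|^2 \leq 4 \| w \nabla \zeta \|^2 + 2 \mu \| \zeta w \|^2 + 2 \iint \zeta^2 |w| | P_b w | .
\end{equation}

\subsection{The basic inequality}

Both of our estimates come from a standard computation.

\begin{lemma} \label{L.basic}
Let $\Phi(x)$ and $m(x)$ be smooth and real on an open set, and let $w$ be regular there, with compact support in $x$.
Then, $\psi := e^\Phi w$ satisfies
\[
\| e^\Phi P_b w \|^2 \geq \iint \Big\{ 4 ( \nabla^2 \Phi + m I ) ( \nabla \psi, \nabla \bar\psi ) + \big[ 4 ( \nabla^2 \Phi - m I ) ( \nabla \Phi, \nabla \Phi ) - \mc{R} \big] | \psi |^2 \Big\} ,
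\]
where $\mc{R} := 4 m^2 + 2 | \Delta m | + | \Delta^2 \Phi | + 4 \mu |m| + \mu^{3/2}$.
\end{lemma}

\begin{proof}
We may assume $w$ is scalar, smooth, and compactly supported.
We have $- e^\Phi P_b w = \mc{S} \psi + \mc{K} \psi$, with the symmetric and skew-symmetric parts
\[
\mc{S} := \Delta + | \nabla \Phi |^2 + b , \qquad \mc{K} := - \partial_t - 2 \nabla \Phi \cdot \nabla - \Delta \Phi .
\]
Thus, $\| e^\Phi P_b w \|^2 \geq \| \mc{S} \psi \|^2 + \iint \bar\psi \, [ \mc{S}, \mc{K} ] \psi$, where
\[
[ \mc{S}, \mc{K} ] = - 4 \nabla \cdot ( \nabla^2 \Phi \, \nabla ) + 4 \nabla^2 \Phi ( \nabla \Phi, \nabla \Phi ) - \Delta^2 \Phi + b' .
\]
It remains to note that $\| \mc{S} \psi + 2 m \psi \|^2 \geq 0$, which after an integration by parts reads
\[
\| \mc{S} \psi \|^2 \geq \iint \big\{ 4 m | \nabla \psi |^2 - ( 4 m | \nabla \Phi |^2 + 4 m b + 2 \Delta m + 4 m^2 ) | \psi |^2 \big\} . \qedhere
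\]
\end{proof}

\subsection{The interior estimate}

In the next statement, the point is that the range of $\gamma$ does not depend on the lower-order terms.

\begin{proposition}[Three balls] \label{P.three}
Let $0 < r_1 < r_2 < 1$ and $0 < \gamma < \log r_2 / \log r_1$.
There is $K = K(n,r_1,r_2,\gamma)$ such that the following holds.
Let $0 < R \leq 1$ and $\lambda_* \geq 1 + R \sqrt{\mu}$, and let $w$ be regular on $B(z,R)$, with
\begin{equation}
\label{eq.three_hyp} | P_b w | \leq \lambda_*^{1/2} R^{-1} | \nabla w | + \lambda_*^{3/2} R^{-2} |w| + |F| .
\end{equation}
Then, for all $\lambda \geq K \lambda_*$,
\begin{equation}
\label{eq.three} e^{\gamma \lambda} \| w \|_{B(z,r_2 R)} \leq e^\lambda \| w \|_{B(z,r_1 R)} + \| w \|_{B(z,R)} + e^\lambda \| F \|_{B(z,R)} .
\end{equation}
\end{proposition}

\begin{proof}
Since $R \leq 1$, parabolic scaling preserves \eqref{eq.b}, with $\mu$ replaced by $R^2 \mu$.
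We may thus assume $z = 0$, $R = 1$, and $\mu \leq \lambda_*^2$.
Let $r := |x|$.
As $\delta \searrow 0$, the function $( r^{-\delta} - 1 ) / ( r_1^{-\delta} - 1 )$ tends to $\log r / \log r_1$.
Hence, there is a function $g(r) = c_1 r^{-\delta} - c_2$, with $c_1, \delta > 0$, and there are radii $0 < r_0 < r_1$ and $r_2 < r_3 < 1$, such that
\begin{equation}
\label{eq.g} g(r_0) < 1 , \qquad g(r_2) > \gamma , \qquad g(r_3) < 0 .
\end{equation}
Choose a cutoff $\chi \in C^\infty_0 ( \{ r_0 < r < 1 \} )$ equal to $1$ near $\{ r_1 \leq r \leq r_3 \}$.

The radial and tangential eigenvalues of $\nabla^2 g$ are $c_1 \delta r^{-\delta-2}$ times $1 + \delta$ and $-1$, respectively.
We apply Lemma \ref{L.basic} to $\chi w$, with
\[
\Phi := \lambda g , \qquad m := ( 1 + \tfrac{\delta}{2} ) \lambda c_1 \delta r^{-\delta-2} .
\]
Then, $\nabla^2 \Phi + m I \gtrsim \lambda I$ and $( \nabla^2 \Phi - m I ) ( \nabla \Phi, \nabla \Phi ) \gtrsim \lambda^3$, while $\mc{R} \lesssim \lambda^3 / K$.
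For large $K$,
\[
\lambda^{1/2} \| e^{\lambda g} \nabla ( \chi w ) \| + \lambda^{3/2} \| e^{\lambda g} \chi w \| \lesssim \| e^{\lambda g} P_b ( \chi w ) \| .
\]
By \eqref{eq.three_hyp}, we also have
\[
| P_b ( \chi w ) | \leq \lambda_*^{1/2} | \nabla ( \chi w ) | + \lambda_*^{3/2} | \chi w | + | \chi F | + C \one_{\supp \nabla \chi} ( | \nabla w | + \lambda |w| ) .
\]
The first two terms are absorbed if $K$ is large.
The support of $\nabla \chi$ consists of compact subsets of $\{ r_0 < r < r_1 \}$ and $\{ r_3 < r < 1 \}$, on which we bound $\nabla w$ using \eqref{eq.cacc} and \eqref{eq.three_hyp}.
This gives
\[
\| e^{\lambda g} \chi w \| \lesssim e^{\lambda g(r_0)} ( \| w \|_{B(0,r_1)} + \| F \|_{B(0,1)} ) + e^{\lambda g(r_3)} \| w \|_{B(0,1)} .
\]
As $\gamma < 1$, this and \eqref{eq.g} imply \eqref{eq.three}, once $K$ is large enough.
\end{proof}

\subsection{The estimate at the control boundary}

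This subsection is needed only for Theorem \ref{T.boundary}.

\begin{proposition} \label{P.patch}
Let $\Sigma$ be as in Theorem \ref{T.boundary}.
There are $N \in \N$, a nonempty open set $\omega \subseteq \Omega$, and $c, C > 0$ such that the following holds.
If $w$ is regular on $\Omega$, vanishes near $\Sigma$, and satisfies
\begin{equation}
\label{eq.patch_hyp} | P_b w | \leq ( M + 1 ) ( d^{-1} | \nabla w | + d^{-2} |w| ) + |F| ,
\end{equation}
then for all $\tau \geq C ( 1 + \sqrt{\mu} )$,
\begin{equation}
\label{eq.patch} \| w \|_\omega \leq e^{-c\tau} \| w \|_\Omega + e^{C\tau} \| d_\Sigma^{-N} F \|_\Omega .
\end{equation}
\end{proposition}

\begin{proof}
Take a point outside $\bar\Omega$ that is close to the $C^1$-piece of $\Sigma$, take a nearest point $x_0 \in \bar\Omega$, and let $z$ be the midpoint of the two.
Then, $x_0$ lies in that piece and is the only point of $\bar\Omega$ nearest to $z$.
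Choose coordinates with $x_0 = 0$ and $z = - R e_n$, so that $\Gamma$ is tangent to $\{ x_n = 0 \}$ at $0$.

Fix a small $\delta > 0$.
If $B := B(0,r)$ is small enough, then $d = d_\Sigma$ on $\Omega \cap B$, and there is $y \in C^\infty ( \Omega \cap B )$ with
\[
y \simeq d , \qquad | \nabla y - e_n | \leq \delta , \qquad | \nabla^j y | \leq \delta y^{1-j} , \quad j = 2, 3, 4 .
\]
Indeed, subtract from $x_n$ the Whitney extension \cite[Chapter VI]{Stein} of its restriction to $\Gamma \cap \bar{B}(0,4r)$, and note that the Lipschitz constant of this restriction tends to $0$ with $r$.
Let $\eta \in C^\infty_0 ( B; [0,1] )$ equal $1$ near $0$.
By the choice of $z$, there is $c_0$ such that $\phi := |x - z|^{-2} - c_0$ is positive at $0$ and negative on the compact set $E := \bar\Omega \cap \supp \nabla \eta$.
Let $\omega \subseteq \Omega$ be a nonempty open set on which $\phi > 0$ and $\eta = 1$.

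We use Lemma \ref{L.basic} on $\Omega \cap B$, with
\[
\Phi := \tau \phi - N \log y , \qquad m := 4 R^{-4} \tau + \tfrac{1}{2} N y^{-2} .
\]
Since $\nabla \phi(0) = - 2 R^{-3} e_n$ and $\nabla^2 \phi(0) = R^{-4} ( 8 \, e_n \otimes e_n - 2 I )$, we have, for small $r$,
\begin{align*}
\nabla \Phi &= - ( 2 R^{-3} \tau + N y^{-1} ) ( e_n + O(\delta) ) , \\
\nabla^2 \Phi &= 2 m \, e_n \otimes e_n - 2 R^{-4} \tau I + O ( \delta m ) .
\end{align*}
As $2 R^{-4} \tau \leq \frac{m}{2}$, it follows that
\[
\nabla^2 \Phi + m I \geq \tfrac{m}{4} I , \qquad ( \nabla^2 \Phi - m I ) ( \nabla \Phi, \nabla \Phi ) \geq \tfrac{m}{4} | \nabla \Phi |^2 .
\]
Also, $\mc{R} \lesssim m^2 + \mu m + \mu^{3/2}$, so $\mc{R} \leq \frac{m}{2} | \nabla \Phi |^2$ if $N$ and $\tau / ( 1 + \sqrt{\mu} )$ are large.
Set $\zeta := \eta^{N+2}$ and $\tilde{w} := \zeta w$, which has compact support in $\Omega \cap B$.
We obtain
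\begin{equation}
\label{eq.patch_carl} N^{1/2} \| e^\Phi y^{-1} \nabla \tilde{w} \| + N^{3/2} \| e^\Phi y^{-2} \tilde{w} \| \leq C_0 \| e^\Phi P_b \tilde{w} \| ,
\end{equation}
with $C_0$ independent of $N$ and $\tau$.

Treating separately the regions where $\eta / y$ is large and where it is bounded, we find
\[
y | \nabla \zeta | + y^2 | \Delta \zeta | \leq \zeta + C_N \, y^{N+2} \one_E .
\]
Together with \eqref{eq.patch_hyp}, this yields, with $C_1$ independent of $N$,
\[
| P_b \tilde{w} | \leq C_1 ( y^{-1} | \nabla \tilde{w} | + y^{-2} | \tilde{w} | ) + |F| + C_N \, y^N \one_E ( y | \nabla w | + |w| ) .
\]
We now fix a large $N \geq 4 C_0^2 C_1^2$ and absorb the first term into \eqref{eq.patch_carl}.
Thus,
\[
\| w \|_\omega \lesssim e^{C\tau} \| d_\Sigma^{-N} F \|_\Omega + e^{-2c\tau} ( \| y \nabla w \|_{\Omega \cap E} + \| w \|_\Omega ) .
\]
Finally, \eqref{eq.cacc}, applied with a cutoff of $y$, gives $\| y \nabla w \|_{\Omega \cap E} \lesssim \tau \| w \|_\Omega + \| F \|_\Omega$.
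This proves \eqref{eq.patch}.
\end{proof}

\section{Quantitative unique continuation} \label{S.uc}

We now propagate smallness from $\omega$ to within $O(\ep)$ of $\Gamma$.
No boundary condition is involved.

\begin{theorem}[Propagation of smallness] \label{T.prop}
Let $\beta > 1$, let $\Omega$ have aperture $a > \beta^{-1} e^{1-1/\beta}$, and let $\omega \subseteq \Omega$ be open and nonempty.
There are $K_0, C, \ep_0 > 0$ such that the following holds.
Suppose that
\begin{equation}
\label{eq.tau} 0 < \ep < \ep_0 , \qquad \tau \ep^\beta \geq \log ( 1 / \ep ) + \ep \sqrt{\mu} ,
\end{equation}
and that $w$ is regular on $\Omega$ and satisfies, on $\R \times \Omega_\ep$,
\begin{equation}
\label{eq.prop_hyp} | P_b w | \leq ( \tau d^\beta )^{1/2} d^{-1} | \nabla w | + ( \tau d^\beta )^{3/2} d^{-2} |w| + |F| .
\end{equation}
Then,
\begin{equation}
\label{eq.prop} \| w \|_{\Omega_{K_0 \ep}} \leq \ep^3 \| w \|_{\Omega_\ep} + e^{C\tau} ( \| w \|_\omega + \| F \|_{\Omega_\ep} ) .
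\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{T.prop}}

Set $X := \| w \|_{\Omega_\ep}$ and $Z := \| w \|_\omega + \| F \|_{\Omega_\ep}$.
Consider any ball $B(z,R) \subseteq \Omega_\ep$, with $R \leq 1$, on which $d \simeq R$.
Since $R \gtrsim \ep$ and $\beta > 1$, \eqref{eq.tau} gives $\tau R^\beta \gtrsim 1 + R \sqrt{\mu}$.
By \eqref{eq.prop_hyp}, Proposition \ref{P.three} applies on such a ball with $\lambda_* = C \tau R^\beta$.

\smallskip \noindent \emph{Step 1: compact sets.}
Call $E \subseteq \Omega$ \emph{good} if for every $L \geq 1$ there is $C$ such that, for small $\ep$,
\begin{equation}
\label{eq.good} \| w \|_E \leq e^{-L\tau} X + e^{C\tau} Z .
\end{equation}
The set $\omega$ is good, as are subsets and finite unions of good sets.
Suppose $\bar{B}(z,R) \subseteq \Omega$, with $R \leq 1$, and $B(z,\frac{R}{4})$ is good.
Then, $B(z,\frac{R}{2})$ is good, by \eqref{eq.three} with $\gamma = \frac{1}{3}$ and $\lambda$ a large multiple of $\tau$.
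Since $\Omega$ is connected, finitely many such steps show that every compact subset of $\Omega$ is good.

\smallskip \noindent \emph{Step 2: the choice of radii.}
Let $k := 1 / \beta$, and fix $a'$ with $k e^{1-k} < a' < a$.
For $q < 1$ close to $1$, set
\[
r_1 := \frac{k}{a'} , \qquad r_2 := \frac{kq + 1 - q}{a'} .
\]
At $q = 1$, both $\log r_2 / \log r_1$ and $q^\beta$ equal $1$.
Their derivatives in $q$ at that point are $( \beta - 1 ) / \log ( a' / k )$ and $\beta$.
The first is the smaller, because $\log ( a' / k ) > 1 - k$.
We can therefore fix $q < 1$ such that $r_1 < r_2 < 1$ and
\begin{equation}
\label{eq.q} q^\beta < \log r_2 / \log r_1 .
\end{equation}

\smallskip \noindent \emph{Step 3: the chain.}
Let $K_0 \ep < d(x) \leq r_*$, and define
\[
\rho_j := q^j r_* , \qquad z_j := \mf{c}_x ( \rho_j ) , \qquad B_j := B ( z_j, k \rho_j ) , \qquad \lambda_j := L \tau \rho_j^\beta ,
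\]
where $L$ is large.
Let $J$ be the first index with $\rho_J \leq d(x) / 8$.
Then, $\rho_J > q \, d(x) / 8$ and $J \lesssim \log ( 1 / \ep )$.
For $j \leq J$, we have on $B ( z_j, a' \rho_j )$ that
\[
( a - a' ) \rho_j \leq d \leq d(x) + 2 \rho_j \leq ( 8 q^{-1} + 2 ) \rho_j .
\]
Choosing $K_0 := 8 / ( q ( a - a' ) )$, these balls lie in $\Omega_\ep$, and $\rho_J \geq \ep$.
Since $| z_{j+1} - z_j | \leq ( 1 - q ) \rho_j$, we also have $B_{j+1} \subseteq B ( z_j, r_2 a' \rho_j )$.
By \eqref{eq.q}, we may apply \eqref{eq.three} with $R = a' \rho_j$, $\gamma = q^\beta$, and $\lambda = \lambda_j$, which gives
\[
e^{\lambda_{j+1}} \| w \|_{B_{j+1}} \leq e^{\lambda_j} \| w \|_{B_j} + X + e^{L\tau} Z , \qquad 0 \leq j < J .
\]

Next, the ball $B ( z_J, 4 \rho_J )$ lies in $B ( x, \frac{5}{8} d(x) ) \subseteq \Omega_\ep$, while $B ( z_J, 2 \rho_J )$ contains $B(x,\ep)$.
One more application of \eqref{eq.three}, with $R = 4 \rho_J$ and with the radii $\frac{k}{4}$ and $\frac{1}{2}$, yields, for a fixed $\gamma' > 0$,
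\[
e^{\gamma' \lambda_J} \| w \|_{B(x,\ep)} \leq e^{\lambda_J} \| w \|_{B_J} + X + e^{L\tau} Z .
\]
We add these inequalities and apply \eqref{eq.good} to the set $\{ d \geq ( a - k ) r_* \} \supseteq B_0$:
\[
e^{\gamma' \lambda_J} \| w \|_{B(x,\ep)} \leq ( J + 2 ) ( X + e^{C\tau} Z ) .
\]
By \eqref{eq.tau}, we have $\lambda_J \geq L \log ( 1 / \ep )$.
Fixing $L$ large, independently of $x$, we conclude that
\[
\| w \|_{B(x,\ep)} \leq \ep^{n+4} ( X + e^{C\tau} Z ) .
\]
The set $\{ K_0 \ep < d \leq r_* \}$ is covered by $O ( \ep^{-n} )$ such balls.
The set $\{ d \geq r_* \}$ is good, and $e^{-\tau} \leq \ep$.
Summing, we obtain \eqref{eq.prop}. \qed

\section{Null Control} \label{S.control}

\subsection{Observability}

The two control theorems are dual to the following estimates.

\begin{theorem} \label{T.obs}
Assume the hypotheses of Theorem \ref{T.interior}, let $0 < T \leq 1$, and let $u$ solve Problem (O).
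Consider either of the following cases:
\begin{itemize}
\item[(a)] $G = 0$, and $\mc{O} := \| u \|_{L^2((0,T) \times \omega)}$.
\item[(b)] $u$ vanishes near $\Sigma$, and $\mc{O} := \| d_\Sigma^{-N} G \|_{L^2((0,T) \times \Omega)}$, with $\Sigma$ and $N$ as in Proposition \ref{P.patch}.
\end{itemize}
Then, with $C$ independent of $T$ and $u$,
\begin{equation}
\label{eq.obs} \| u(T) \|_2 \leq e^{C T^{-p}} \mc{O} .
\end{equation}
\end{theorem}

\begin{proof}
We first show that there are $c, C, \ell_0 > 0$ such that
\begin{equation}
\label{eq.step} \| u(t_0 + \ell) \|_2 \leq e^{C \ell^{-p}} \mc{O} + e^{-c \ell^{-p}} \| u(t_0) \|_2 ,
\end{equation}
whenever $[t_0, t_0 + \ell] \subseteq [0,T]$ and $0 < \ell \leq \ell_0$.
In case (a), set $N := 1$.
In case (b), let $\omega$ be the set given by Proposition \ref{P.patch}.

\smallskip \noindent \emph{Step 1: the weight in time.}
Fix $1 < \beta_0 < \beta_1 < \beta$ such that $a > \beta_0^{-1} e^{1 - 1/\beta_0}$.
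With $c_1 > 0$ a small constant, set
\[
\mu := \ell^{-1-p} , \qquad \ep := c_1 \mu^{-1/(2s)} , \qquad \tau := \mu^{\beta_1/(2s)} .
\]
Then, $\mu \ell = \ell^{-p} = \mu^{\beta/(2s)}$.
As $\ell \searrow 0$, each of $\tau / \sqrt{\mu}$, $\mu \ell / \tau$, and $\tau \ep^{\beta_0}$ grows like a positive power of $\mu$, whereas $\ep \sqrt{\mu}$ stays bounded.
Define
\[
h(t) := \frac{\mu \ell}{4} \sin \frac{\pi (t - t_0)}{\ell} , \qquad \chi(t) := \chi_0 \Big( \frac{t - t_0}{\ell} \Big)^{N+1} , \qquad w := \chi e^h u ,
\]
where $\chi_0 \in C^\infty_0 ( (0,1); [0,1] )$ equals $1$ on $[\frac{1}{6}, \frac{5}{6}]$.
Since $\ell \sqrt{\mu} \to \infty$, the function $b := h'$ satisfies \eqref{eq.b} for small $\ell$.
Extended by zero in time, $w$ is regular on $\Omega$.
It solves Problem (O) with source $b w + F_0$, where $F_0 := e^h ( \chi' u + \chi G )$, and so
\begin{equation}
\label{eq.w} | P_b w | \leq M ( d^{-1} | \nabla w | + d^{-2} |w| ) + | F_0 | .
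\end{equation}
On the support of $\chi'$, we have $h \leq \mu \ell / 8$.
Thus, \eqref{eq.energy} gives
\[
\| F_0 \|_\Omega \lesssim \ell^{-1} \mc{E} , \qquad \mc{E} := e^{\mu \ell / 4} \mc{O} + e^{\mu \ell / 8} \| u(t_0) \|_2 .
\]

\smallskip \noindent \emph{Step 2: the boundary layer.}
Testing the equation for $w$ against $w$ and using \eqref{eq.coercive}, we obtain
\[
\int_\R \| w \|_{\mc{V}}^2 \, dt \lesssim \mu \| w \|_\Omega^2 + \| F_0 \|_\Omega^2 .
\]
We insert this into \eqref{eq.layer}, applied with $K_0 \ep$ in place of $\ep$.
Since $\ep^s \sqrt{\mu} = c_1^s$, we can fix $c_1$ so small that
\[
\| w \|_\Omega \lesssim \| w \|_{\Omega_{K_0 \ep}} + \| F_0 \|_\Omega .
\]
For small $\ell$, both \eqref{eq.tau} and \eqref{eq.prop_hyp} hold with $\beta_0$ in place of $\beta$ and with $F = F_0$.
We apply Theorem \ref{T.prop} and absorb the term $\ep^3 \| w \|_{\Omega_\ep}$.
As powers of $\ell^{-1}$ are bounded by $e^\tau$, this gives
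\begin{equation}
\label{eq.global} \| w \|_\Omega \leq e^{C\tau} ( \| w \|_\omega + \mc{E} ) .
\end{equation}

\smallskip \noindent \emph{Step 3: the observation.}
In case (a), we have $\| w \|_\omega \leq \mc{E}$.
In case (b), comparing $\chi_0$ with a large multiple of $d^2 / \ell$ shows that
\[
| \chi' | \leq d^{-2} \chi + C \ell^{-N-1} d^{2N} \one_{\supp \chi'} .
\]
Since $d \leq d_\Sigma$, it follows from \eqref{eq.w} that \eqref{eq.patch_hyp} holds for some $F$ with $\| d_\Sigma^{-N} F \|_\Omega \lesssim \ell^{-N-1} \mc{E}$.
We apply \eqref{eq.patch} with a large fixed multiple of $\tau$, so that its first term is absorbed by the left-hand side of \eqref{eq.global}.
In both cases, we arrive at
\[
\| w \|_\Omega \leq e^{C\tau} \mc{E} .
\]
On the middle third of $[t_0, t_0 + \ell]$, we have $\chi = 1$ and $h \geq 3 \mu \ell / 16$.
By \eqref{eq.energy},
\[
\| u(t_0 + \ell) \|_2 \lesssim \mc{O} + \ell^{-1/2} e^{C\tau - 3 \mu \ell / 16} \mc{E} .
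\]
As $\tau = o ( \mu \ell )$ and $\mu \ell = \ell^{-p}$, this proves \eqref{eq.step}.

\smallskip \noindent \emph{Step 4: iteration.}
We argue as in \cite{Miller}.
With $c$ and $C$ from \eqref{eq.step}, define $q \in (0,1)$ by $q^{-p} = 1 + c / (2C)$, and let
\[
t_k := q^k \min ( T, \ell_0 ) , \qquad \delta_k := t_k - t_{k+1} , \qquad e_k := e^{-2C \delta_k^{-p}} \| u(t_k) \|_2 .
\]
On $[t_{k+1}, t_k]$, the inequality \eqref{eq.step} reads $e_k - e_{k+1} \leq e^{-C \delta_k^{-p}} \mc{O}$.
Since $\delta_k \leq q^k$ and $e_k \to 0$, summation gives $e_0 \lesssim \mc{O}$.
Together with \eqref{eq.energy}, this is \eqref{eq.obs}.
\end{proof}

\subsection{Proofs of Theorems \ref{T.interior} and \ref{T.boundary}}

Fix $v_0$, and consider the solutions of Problem (O) with $G = 0$.
By Theorem \ref{T.obs}(a), the antilinear map $u |_{(0,T) \times \omega} \mapsto - ( v_0, u(T) )$ is well-defined on a subspace of $L^2((0,T) \times \omega)$, with norm at most $e^{C T^{-p}} \| v_0 \|_2$.
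It is therefore represented as $\int_0^T ( \one_\omega f(t), u(T-t) ) \, dt$, for some $f$ obeying the same bound.
By \eqref{eq.duality}, the corresponding solution of Problem (C) has $( v(T), u_0 ) = 0$ for all $u_0$.
This proves Theorem \ref{T.interior}.

Next, consider the solutions that vanish near $\Sigma$.
By Theorem \ref{T.obs}(b), the map $d_\Sigma^{-N} G \mapsto ( v_0, u(T) )$ is well-defined and satisfies the same kind of bound.
Represent it as $\int_0^T ( g(t), d_\Sigma^{-N} G(T-t) ) \, dt$.
Then, $v := d_\Sigma^{-N} g$ satisfies \eqref{eq.transposition}, which proves Theorem \ref{T.boundary}. \qed

\section{Corners} \label{S.corners}

In this section, the realization is time-independent and Hermitian.
It thus defines a positive self-adjoint operator $H$ on $L^2(\Omega)$, with $\| H^{1/2} \phi \|_2 \simeq \| \phi \|_{\mc{V}}$.
Recall \cite[Chapter 11]{TW} that null controllability in time $T$ is equivalent to
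\begin{equation}
\label{eq.obs_sa} \| e^{-TH} u_0 \|_2 \leq C_T \| e^{-tH} u_0 \|_{L^2((0,T) \times \omega)} , \qquad u_0 \in L^2(\Omega) .
\end{equation}

\subsection{Proof of Theorem \ref{T.polygon}(a)}

We may assume $\bar\omega \subseteq \Omega$.
Let $\Psi$ map the unit disk $\D$ conformally onto $\Omega$, and write $\tilde{d}(\zeta) := 1 - |\zeta|$.
By the Schwarz--Christoffel formula and the hypothesis on the angles, $\Psi$ is H\"older continuous with some exponent $\alpha \in ( \frac{1}{2}, 1 ]$.
With Koebe's distortion theorems \cite[Chapter 1]{Pom}, this gives
\begin{equation}
\label{eq.koebe} \tilde{d} \, | \Psi' | \simeq d \circ \Psi \lesssim \tilde{d}^{\,\alpha} , \qquad \tilde{d} \lesssim | \Psi' | \lesssim \tilde{d}^{\,-1} .
\end{equation}
Fix $\beta$ and $\nu$ with $1 < \beta < 2\alpha$ and $\max ( \frac{2}{3}, \frac{\beta}{2\alpha} ) < \nu < 1$.

Let $\Lambda$ be large, let $\Pi$ be the spectral projection of $H$ for $[0,\Lambda]$, and let $\phi = \Pi \phi$.
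Consider the $\ell^2$-valued function
\[
U := ( \phi_k )_{k \geq 0} , \qquad \phi_k := ( 2 \Lambda )^{-k} H^k \phi , \qquad \| \phi_k \|_2 \leq 2^{-k} \| \phi \|_2 .
\]
Since $H \phi_k = 2 \Lambda \phi_{k+1}$, it lies in $H^2_{\mathrm{loc}}$ and satisfies
\[
| \Delta U | \leq M ( d^{-1} | \nabla U | + d^{-2} |U| ) + 2 \Lambda |U| .
\]
By \eqref{eq.koebe}, the function $w(t,\zeta) := U ( \Psi(\zeta) ) / \cosh t$ is regular on $\D$, with
\[
| P_0 w | \lesssim \tilde{d}^{\,-1} | \nabla w | + ( 1 + \Lambda \tilde{d}^{\,2\alpha} ) \, \tilde{d}^{\,-2} |w| .
\]
We apply Theorem \ref{T.prop} on $\D$, which has aperture $1$, with
\[
\mu := 0 , \qquad \ep := c_1 \Lambda^{-1/(2\alpha)} , \qquad \tau := \Lambda^\nu .
\]
Its hypotheses hold for large $\Lambda$.
Indeed, $\tau \ep^\beta$ grows like a power of $\Lambda$.
Also, the monomial $\Lambda \tilde{d}^{\,2\alpha} ( \tau \tilde{d}^{\,\beta} )^{-3/2}$ is small at $\tilde{d} = \ep$ and at $\tilde{d} = 1$, hence in between.
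Changing variables with \eqref{eq.koebe}, we obtain
\[
\| U \|_{L^2 ( \Psi ( \D_{K_0 \ep} ) )} \lesssim \ep \| U \|_2 + e^{C\tau} \| U \|_{L^2(\omega)} .
\]
By \eqref{eq.koebe}, the set $\Psi ( \D_{K_0 \ep} )$ contains $\Omega_{C \ep^\alpha}$.
The realization has order $1$ by Proposition \ref{P.order}, and $\| \phi_k \|_{\mc{V}} \lesssim \sqrt{\Lambda} \| \phi_k \|_2$.
Hence, if $c_1$ is small, \eqref{eq.layer} bounds $\| U \|_2$ by a multiple of the left-hand side.
It follows that
\begin{equation}
\label{eq.spec} \| \phi \|_2 \leq e^{C \Lambda^\nu} \| U \|_{L^2(\omega)} .
\end{equation}

Next, we bound $U$ on $\omega$ in terms of
\[
g(\xi) := e^{-\xi H / (2\Lambda)} \phi = \sum_{k \geq 0} \frac{ (-\xi)^k }{ k! } \phi_k , \qquad 0 \leq \xi \leq 1 .
\]
The Taylor polynomial of degree $2K$ differs from $g$ by at most $\| \phi \|_2 / (2K)!$ in norm.
The coefficients of a Hilbert-valued polynomial of degree $2K$ are bounded by $C^K$ times its $L^2(0,1)$-norm, as one sees by expanding in Legendre polynomials.
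Thus,
\[
\| \phi_k \|_{L^2(\omega)} \leq C^K K! \, \| g \|_{L^2((0,1) \times \omega)} + C^K (K!)^{-1} \| \phi \|_2 , \qquad k \leq K .
\]
Adding the terms with $k > K$, we get
\[
\| U \|_{L^2(\omega)} \leq ( C K )^K \| g \|_{L^2((0,1) \times \omega)} + C 2^{-K} \| \phi \|_2 .
\]
Taking $K$ to be an integer near a large multiple of $\Lambda^\nu$, we deduce from \eqref{eq.spec} that
\begin{equation}
\label{eq.low} \| \phi \|_2 \leq e^{C \Lambda^\nu \log \Lambda} \| e^{-tH} \phi \|_{L^2 ( (0, 1/(2\Lambda)) \times \omega )} .
\end{equation}

Finally, let $u(t) := e^{-tH} u_0$, fix $p$ with $p / (1 + p) > \nu$, and set $\Lambda := \ell^{-1-p}$ for small $\ell$.
We apply \eqref{eq.low} to $\phi := \Pi u ( t_0 + \frac{\ell}{2} )$, noting that $\Lambda^{-1} \leq \ell$ and that
\[
\| ( 1 - \Pi ) u(t) \|_2 \leq e^{-\Lambda \ell / 2} \| u(t_0) \|_2 , \qquad t \geq t_0 + \tfrac{\ell}{2} .
\]
Since $\Lambda^\nu \log \Lambda = o ( \Lambda \ell )$ and $\Lambda \ell = \ell^{-p}$, this gives \eqref{eq.step}.
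Step 4 in the proof of Theorem \ref{T.obs} now yields \eqref{eq.obs_sa}. \qed

\subsection{An eigenfunction in an acute sector}

Consider a sector of half-angle $\theta < \frac{\pi}{4}$, and fix $\beta > 2$ with $\beta \theta < \frac{\pi}{2}$.
In logarithmic coordinates $( \xi, \vartheta )$, the sector becomes the strip $S := \R \times ( -\theta, \theta )$.
On $S$, we use flat derivatives, and we set
\[
y := \frac{ \theta^2 - \vartheta^2 }{ 2 \theta } , \qquad k := \cosh \beta \xi , \qquad \rho := k y , \qquad \varphi := k \cos \beta \vartheta .
\]
Note that $\varphi$ is harmonic, $\varphi \geq k \cos \beta \theta$, and $| \nabla \varphi |^2 = \beta^2 ( k^2 - \cos^2 \beta \vartheta )$.

\begin{lemma} \label{L.sector}
There are $\lambda, c > 0$, smooth real $A = ( A_1, A_2 )$ and $Q$ on $S$, and a smooth nowhere vanishing function $U$ on $S$, such that
\begin{gather}
\label{eq.eigen} - ( \nabla - i A )^2 U + Q U = \lambda e^{2\xi} U , \\
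\label{eq.eigen_bounds} Q \geq 0 , \qquad y |A| + y^2 | \nabla A | + y^2 Q \lesssim 1 , \qquad y^{-1} |U| + | \nabla U | \lesssim e^{-ck} .
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: the construction.}
Let $a_0 := \beta \cos \beta \theta$ and $b_0 := \beta \sin \beta \theta$, which are both positive.
Fix $c_0 > 0$ such that $a_0^2 + ( b_0 - x )^2 \geq 2 c_0 ( 1 + x^2 )$ for all $x \in \R$, and let $\kappa := 2 + 1 / c_0$.
Cutting off $\kappa / \rho$ at a large scale $L_1$, we obtain a smooth function $q(\rho)$, equal to $\kappa / \rho$ near $0$ and to $0$ for $\rho \geq L_1$, with
\[
0 \leq q \leq \kappa / \rho , \qquad | q' | \leq c_0 ( 1 + q^2 ) .
\]
Fix also a smooth function $g_0(\rho)$, equal to $0$ for $\rho \leq L_1$ and to $1$ for $\rho \geq L_2$, with $0 \leq g_0' \leq b_0$.
Let $\chi : \R \to [0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.
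With $\lambda$ and $\xi_1$ to be chosen, define
\begin{gather*}
E(\xi) := \lambda e^{2\xi} \chi ( \xi - \xi_1 ) - 1 , \qquad g_1(\xi) := 1 + \frac{E}{ 2 \beta^2 k^2 } , \qquad g := g_0(\rho) \, g_1(\xi) , \\
R := \exp \Big( - \varphi - \int_\rho^\infty q \Big) , \qquad j := \frac{ \nabla^\perp ( g R^2 ) }{ 2 R^2 } = \tfrac{1}{2} \nabla^\perp g - g \nabla^\perp \varphi .
\end{gather*}
The last equality holds because $R = e^{-\varphi}$ on the support of $g$.
As $\varphi$ is harmonic, there is a real $\Theta$ with $\nabla \Theta = - \nabla^\perp \varphi$.
We set
\[
U := R e^{i\Theta} , \qquad A := \nabla \Theta - j , \qquad Q := \lambda e^{2\xi} + R^{-1} \Delta R - |j|^2 .
\]
Then, \eqref{eq.eigen} follows from $\nabla \cdot ( R^2 j ) = 0$ and the identity
\[
( \nabla - i A )^2 U = \big[ R^{-1} \Delta R - |j|^2 + i R^{-2} \nabla \cdot ( R^2 j ) \big] U .
\]
The bound on $U$ follows from $R \lesssim \min ( \rho, 1 ) e^{-\varphi}$ and $| \nabla U | \lesssim k ( 1 + q ) R$.

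\smallskip \noindent \emph{Step 2: the sign of $Q$.}
We will choose a large $\xi_0$, then $\lambda$, and then $\xi_1 > \xi_0$.
Since $\beta > 2$, this last choice can be made so that
\begin{equation}
\label{eq.E} |E| + |E'| \leq \delta k \quad \text{for } |\xi| \geq \xi_0 , \qquad \delta := 2 / \cosh \beta \xi_0 .
\end{equation}
In the region $|\xi| \geq \xi_0$, the implied constants below do not depend on $\xi_0$, $\lambda$, or $\xi_1$.
A direct computation gives
\begin{equation}
\label{eq.DR} R^{-1} \Delta R = | \nabla \varphi - q \nabla \rho |^2 + q' | \nabla \rho |^2 + q \Delta \rho .
\end{equation}
Let $\mathbf{n}$ be the inner unit normal of the nearer side of $S$, and let $\mathbf{t}$ be the unit vector in the direction of increasing $|\xi|$.
Where $|\xi| \geq \xi_0$ and $\rho \leq L_2$, we have $\theta - |\vartheta| = O ( 1 / k )$, so that
\begin{equation}
\label{eq.asymp} \nabla \varphi = k ( a_0 \mathbf{t} + b_0 \mathbf{n} ) + O(1) , \qquad \nabla \rho = k \mathbf{n} + O(1) , \qquad \Delta \rho = O(k) .
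\end{equation}

First, suppose $|\xi| \geq \xi_0$ and $\rho \leq L_1$.
Then, $j = 0$, and for large $\xi_0$,
\[
Q \geq k^2 [ a_0^2 + ( b_0 - q )^2 + q' ] - C k ( 1 + q^2 ) \geq ( c_0 k^2 - C k ) ( 1 + q^2 ) \geq 0 .
\]

Second, suppose $|\xi| \geq \xi_0$ and $\rho \geq L_1$.
Then, $R^{-1} \Delta R = | \nabla \varphi |^2$, and
\[
|j| = | g_0 \mathbf{v} - \mathbf{w} | , \qquad \mathbf{v} := g_1 \nabla \varphi - \tfrac{1}{2} \nabla g_1 , \qquad \mathbf{w} := \tfrac{1}{2} g_1 g_0' \nabla \rho .
\]
By \eqref{eq.E}, we have $| g_1 - 1 | + | g_1' | \lesssim \delta / k$ and $| \mathbf{v} |^2 = | \nabla \varphi |^2 + E + O(\delta)$.
Hence,
\begin{equation}
\label{eq.Q0} Q_0 := \lambda e^{2\xi} + | \nabla \varphi |^2 - | \mathbf{v} |^2 = 1 + \lambda e^{2\xi} [ 1 - \chi ( \xi - \xi_1 ) ] + O(\delta)
\end{equation}
is nonnegative for large $\xi_0$.
If $\rho \geq L_2$, then $Q = Q_0$.
If $\rho \leq L_2$, then \eqref{eq.asymp} gives
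\[
\mathbf{v} = k ( a_0 \mathbf{t} + b_0 \mathbf{n} ) + O(1) , \qquad \mathbf{w} = \tfrac{1}{2} g_0' \, ( k \mathbf{n} + O(1) ) .
\]
As $0 \leq g_0' \leq b_0$, we get $| \mathbf{w} | \leq | \mathbf{v} |$ and $| \mathbf{w} |^2 \leq 2 \mathbf{v} \cdot \mathbf{w}$ for large $\xi_0$.
The latter means that $| \mathbf{v} - \mathbf{w} | \leq | \mathbf{v} |$.
Since $g_0 \mathbf{v} - \mathbf{w}$ is a convex combination of $\mathbf{v} - \mathbf{w}$ and $- \mathbf{w}$, we obtain $|j| \leq | \mathbf{v} |$, and so $Q \geq Q_0 \geq 0$.
We now fix $\xi_0$.

Third, suppose $|\xi| \leq \xi_0$.
Here, $E = -1$, so $j$ is bounded and does not depend on $\lambda$ or $\xi_1$.
As $y \searrow 0$, \eqref{eq.DR} equals $\kappa ( \kappa - 1 ) \rho^{-2} | \nabla \rho |^2 + O ( \rho^{-1} )$, which tends to $+\infty$.
Thus, $R^{-1} \Delta R$ is bounded below in this region, and $Q \geq 0$ once $\lambda$ is large.
We fix such a $\lambda$, and then $\xi_1$.

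\smallskip \noindent \emph{Step 3: the upper bounds.}
Note that $A = ( g - 1 ) \nabla^\perp \varphi - \frac{1}{2} \nabla^\perp g$, and that $g_1 - 1$, $g_1'$, $g_1''$ are $O ( 1 / k )$.
Where $\rho \leq L_2$, we have $k ( 1 + q ) \lesssim 1 / y$, as well as
\[
|A| \lesssim k , \qquad | \nabla A | \lesssim k^2 , \qquad Q \lesssim k^2 ( 1 + q^2 ) .
\]
Where $\rho \geq L_2$, we have $g = g_1$, so $A$ and $\nabla A$ are bounded.
So is $Q$, by \eqref{eq.Q0} for $|\xi| \geq \xi_0$ and by continuity elsewhere.
This proves \eqref{eq.eigen_bounds}.
\end{proof}

\subsection{Proof of Theorem \ref{T.polygon}(b)}

We may assume that $x_0 = 0$, and that $\Omega$ coincides near $0$ with $\{ | \arg z | < \theta \}$.
Fix $\nu$ with $2 / \beta < \nu < 1$.
For a sequence $r_l \searrow 0$, let $D_l := \nu \log ( 1 / r_l )$, and define
\[
S_l := \{ z = r_l e^{\xi + i\vartheta} \mid |\xi| < D_l + 2 , \ |\vartheta| < \theta \} .
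\]
On $S_l$, we have $e^{-2} r_l^{1+\nu} < |z| < e^2 r_l^{1-\nu}$.
If the $r_l$ are small and decrease fast enough, then the $S_l$ are disjoint subsets of $\Omega$ that shrink to $0$, and $d \simeq |z| y$ on each of them.
For $i = 0, 1$, let $\zeta_{l,i}(\xi)$ be cutoffs with values in $[0,1]$, equal to $1$ for $|\xi| \leq D_l + i$, supported in $|\xi| < D_l + i + 1$, and with derivatives bounded uniformly in $l$.

On $S_l$, we take as magnetic and electric potentials
\[
\zeta_{l,1} \, ( A_1 \, d\xi + A_2 \, d\vartheta ) , \qquad |z|^{-2} \zeta_{l,1} \, Q ,
\]
with $A$ and $Q$ from Lemma \ref{L.sector}.
We extend both by zero to the rest of $\Omega$, and we call the results $\mc{A}$ and $\mc{Q}$.
By \eqref{eq.eigen_bounds}, they satisfy the bounds required in Theorem \ref{T.polygon}(b).
The Hardy and diamagnetic inequalities give
\[
\| d^{-1} v \|_2 \lesssim \| \nabla |v| \|_2 \leq \| ( \nabla - i \mc{A} ) v \|_2 , \qquad v \in H^1_0(\Omega) .
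\]
Hence, the form $\int_\Omega ( | ( \nabla - i \mc{A} ) v |^2 + \mc{Q} |v|^2 )$ is comparable to $\| \nabla v \|_2^2$ on $H^1_0(\Omega)$.
It is a Hermitian realization of \eqref{eq.0}, with $Y = - 2 i \mc{A}$ and $W = i \nabla \cdot \mc{A} - | \mc{A} |^2 - \mc{Q}$.
Let $H$ be the associated operator.

Let $u_l \in H^1_0(\Omega)$ equal $\zeta_{l,0} U$ on $S_l$ and vanish elsewhere, and set $\lambda_l := \lambda r_l^{-2}$.
By \eqref{eq.eigen} and the conformal covariance of the magnetic Laplacian,
\[
( H - \lambda_l ) u_l = - |z|^{-2} \big[ 2 \zeta_{l,0}' ( \partial_\xi - i A_1 ) U + \zeta_{l,0}'' U \big] .
\]
The right-hand side is supported where $k \geq \frac{1}{2} r_l^{-\nu\beta}$, and we have $\| u_l \|_2 \gtrsim r_l$.
After normalizing $u_l$ in $L^2(\Omega)$, \eqref{eq.eigen_bounds} therefore gives, for large $l$,
\[
\delta_l := \| ( H - \lambda_l ) u_l \|_2 \leq \exp ( - c \lambda_l^{\nu\beta/2} ) .
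\]
By Duhamel's formula, $\| e^{-tH} u_l - e^{-t\lambda_l} u_l \|_2 \leq t \delta_l$.
If $0 \notin \bar\omega$, then $u_l$ vanishes on $\omega$ for large $l$, so that
\[
\| e^{-tH} u_l \|_{L^2((0,T) \times \omega)} \leq T^{3/2} \delta_l , \qquad \| e^{-TH} u_l \|_2 \geq e^{-T\lambda_l} - T \delta_l .
\]
Since $\nu \beta > 2$, we have $e^{T\lambda_l} \delta_l \to 0$.
Thus, \eqref{eq.obs_sa} fails for every $T > 0$. \qed

\begin{thebibliography}{99}

\bibitem{ARRV} G. Alessandrini, L. Rondi, E. Rosset, and S. Vessella, \emph{The stability for the Cauchy problem for elliptic equations}, Inverse Problems \textbf{25} (2009), 123004.

\bibitem{AEWZ} J. Apraiz, L. Escauriaza, G. Wang, and C. Zhang, \emph{Observability inequalities and measurable sets}, J. Eur. Math. Soc. \textbf{16} (2014), 2433--2475.

\bibitem{Biccari} U. Biccari, \emph{Boundary controllability for a one-dimensional heat equation with a singular inverse-square potential}, arXiv:1509.05178.

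\bibitem{BZ} U. Biccari and E. Zuazua, \emph{Null controllability for a heat equation with a singular inverse-square potential involving the distance to the boundary function}, J. Differential Equations \textbf{261} (2016), 2809--2853.

\bibitem{BM} H. Brezis and M. Marcus, \emph{Hardy's inequalities revisited}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. \textbf{25} (1997), 217--237.

\bibitem{Cazacu} C. Cazacu, \emph{Controllability of the heat equation with an inverse-square potential localized on the boundary}, SIAM J. Control Optim. \textbf{52} (2014), 2055--2089.

\bibitem{CR} P. Cornilleau and L. Robbiano, \emph{Carleman estimates for the Zaremba boundary condition and stabilization of waves}, arXiv:1110.5164.

\bibitem{ESV} A. Enciso, A. Shao, and B. Vergara, \emph{Controllability of parabolic equations with inverse square infinite potential wells via global Carleman estimates}, arXiv:2112.04457.

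\bibitem{Ervedoza} S. Ervedoza, \emph{Control and stabilization properties for a singular heat equation with an inverse-square potential}, Comm. Partial Differential Equations \textbf{33} (2008), 1996--2019.

\bibitem{FI} A. V. Fursikov and O. Yu. Imanuvilov, \emph{Controllability of evolution equations}, Lecture Notes Series 34, Seoul National University, 1996.

\bibitem{LBT} K. Le Balc'h and L. Thabouti, \emph{Elliptic $L^p$ Carleman estimates near the boundary, quantitative unique continuation, and applications to controllability and stabilization}, arXiv:2611.11410.

\bibitem{LR} G. Lebeau and L. Robbiano, \emph{Contr\^ole exact de l'\'equation de la chaleur}, Comm. Partial Differential Equations \textbf{20} (1995), 335--356.

\bibitem{LS} L. Li and V. \v{S}ver\'ak, \emph{Backward uniqueness for the heat equation in cones}, Comm. Partial Differential Equations \textbf{37} (2012), 1414--1429.

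\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-homogeneous boundary value problems and applications}, Vol. I, Springer, 1972.

\bibitem{LW} Y. Liu and W. Wu, \emph{Sharp spectral inequalities on measurable sets for boundary-degenerate elliptic operators and their applications}, arXiv:2612.46579.

\bibitem{Mazzeo} R. Mazzeo, \emph{Unique continuation at infinity and embedded eigenvalues for asymptotically hyperbolic manifolds}, Amer. J. Math. \textbf{113} (1991), 25--45.

\bibitem{Meshkov} V. Z. Meshkov, \emph{On the possible rate of decay at infinity of solutions of second order partial differential equations}, Math. USSR-Sb. \textbf{72} (1992), 343--361.

\bibitem{Miller} L. Miller, \emph{A direct Lebeau--Robbiano strategy for the observability of heat-like semigroups}, Discrete Contin. Dyn. Syst. Ser. B \textbf{14} (2010), 1465--1485.

\bibitem{Pom} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

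\bibitem{SV} A. Shao and B. Vergara, \emph{Approximate boundary controllability for parabolic equations with inverse square infinite potential wells}, arXiv:2311.01628.

\bibitem{Stein} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{TW} M. Tucsnak and G. Weiss, \emph{Observation and control for operator semigroups}, Birkh\"auser, 2009.

\bibitem{VZ} J. Vancostenoble and E. Zuazua, \emph{Null controllability for the heat equation with singular inverse-square potentials}, J. Funct. Anal. \textbf{254} (2008), 1864--1902.

\end{thebibliography}

\end{document}
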